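\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bA{\mathbb{A}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Families of maximal variation violating the Hasse principle]{Algebraic families of hyperelliptic curves of maximal variation violating the Hasse principle}
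\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen constructed one-parameter families of hyperelliptic curves over $\bQ$, of any genus $g>5$ not divisible by $4$, whose members violate the Hasse principle because of a Brauer--Manin obstruction and have no zero-cycle of odd degree. We construct families with these properties over every global field, in every genus $g\ge1$, and with the full number $2g-1$ of moduli. We also prove that every hyperelliptic counterexample to the Hasse principle explained by a Brauer class of order two is a member of a family of counterexamples with $2g-1$ moduli. Over a number field, this applies to a positive proportion of the everywhere locally solvable hyperelliptic curves of each genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our first goal is the following theorem.

\begin{theorem}\label{thm-existence}
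Let $k$ be a global field of any characteristic, and let $g\ge1$. There is an algebraic family $\cC_t$, $t\in\bP^{2g-1}_k$, of hyperelliptic curves of genus $g$ which has maximal variation and satisfies the following.
\begin{itemize}
\item[(O)] For every extension $k'/k$ of odd degree and every $t\in\bP^{2g-1}(k')$, the curve $\cC_t$ is defined and smooth, is a counterexample to the Hasse principle over $k'$ explained by the Brauer--Manin obstruction, and has no zero-cycle of odd degree over $k'$.
\end{itemize}
\end{theorem}

We fix the terminology. Let $W$ be the affine space of pairs $(h,f)$ of binary forms in $x,z$ of degrees $g+1$ and $2g+2$. Its dimension is $m:=3g+5$. Each pair defines a double cover
\[
C_{h,f}:\quad y^2-h(x,z)y+f(x,z)=0
\]
of $\bP^1$, of arithmetic genus $g$, in the total space of $\cO(g+1)$. Its discriminant is $\Delta:=h^2-4f$. A \emph{hyperelliptic curve} is a smooth curve of this form. Every smooth geometrically connected double cover of $\bP^1$ of genus $g\ge1$ has such an equation, with $\Delta\ne0$. We write $\cH_g$ for the hyperelliptic locus in the coarse moduli space of curves of genus $g$, and $\cH_1$ for the $j$-line. The variety $\cH_g$ is irreducible of dimension $2g-1$.

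An \emph{algebraic family} $\cC_t$, $t\in\bP^r_k$, is a rational map $\bP^r_k\dashrightarrow W$ which is defined at every $k$-point and gives a smooth curve there. It has \emph{maximal variation} if the induced rational map to $\cH_g$ is dominant. Following \cite{N}, a curve \emph{satisfies HP1} if it has points over all completions and its Brauer--Manin set is empty. It \emph{satisfies HP2} if it has no zero-cycle of odd degree.

The ranges in Theorem \ref{thm-existence} cannot be enlarged. Curves of genus zero satisfy the Hasse principle, no family has more than $2g-1$ moduli, and a hyperelliptic curve acquires a point over a quadratic extension.

The study of such families began with Colliot-Th\'el\`ene and Poonen \cite{CTP}. They obtained non-isotrivial pencils of genus one curves over $\bQ$ whose rational fibres all violate the Hasse principle, and Poonen \cite{P1} wrote one down. The paper \cite{CTP} also treats all fibres of odd degree in a pencil of torsors under abelian surfaces. Building on the examples of Coray and Manoil \cite{CM}, Nguyen \cite{N} found one-parameter families of hyperelliptic curves over $\bQ$ satisfying HP1 and HP2 for $g>5$, $4\nmid g$. Huang and Liang \cite{HL} constructed one-parameter families of counterexamples over every number field for $g\equiv1\pmod4$. The curves in \cite{N} and \cite{HL} have explicit equations of a very special shape, and extra automorphisms. Our families are not given by closed formulas, but their rational members are Zariski dense in $\cH_g$. Restricting to a general line gives non-isotrivial one-parameter families.

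Our second result shows that no special shape is needed. A family of maximal variation can be made to pass through a prescribed counterexample. Call $\alpha\in\Br(C)$ \emph{locally constant} if its image in $\Br(C_{k_v})$ comes from $\Br(k_v)$ for every place $v$.

\begin{theorem}\label{thm-deformation}
Let $C$ be an everywhere locally solvable hyperelliptic curve of genus $g\ge1$ over a global field $k$. Suppose that $C(\bA_k)^\alpha=\emptyset$ for some $\alpha\in\Br(C)[2]$.
\begin{itemize}
\item[(i)] The curve $C$ is a member of an algebraic family $\cC_t$, $t\in\bP^{2g-1}_k$, of maximal variation such that $\cC_t$ satisfies HP1 for every $t\in\bP^{2g-1}(k)$.
\item[(ii)] If $\alpha$ is locally constant, the family can be chosen to satisfy (O).
\end{itemize}
\end{theorem}

Bhargava, Gross and Wang \cite{BGW} proved that HP2 holds for a positive proportion of everywhere locally solvable hyperelliptic curves over $\bQ$, and Bhargava, Shankar and Wang \cite{BSW} extended this to number fields. All the curves produced by their method lie in algebraic families.

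\begin{corollary}\label{cor-proportion}
Let $C$ be an everywhere locally solvable hyperelliptic curve over a number field $k$, with Jacobian $J$. If $[\Pic^1_C]\notin2\Sha(J)$, then $C$ is a member of a family as in Theorem \ref{thm-existence}. For every $g\ge1$, this holds for a positive proportion of the everywhere locally solvable curves $y^2=f(x,z)$ of genus $g$ over $k$, ordered by height.
\end{corollary}

We now describe the proofs. As in \cite{CM} and \cite{N}, the obstruction is carried by a larger variety containing the curves. Ours is the total space of the double covers of $\bP^1$ having prescribed fibres over a divisor $D$. In Section \ref{sec-covers} we show that, when $\deg D\le2g+3$, these covers are parameterized by an affine space. Suitable classes in $\Br(k(x))$ ramified along $D$ give Azumaya algebras on the family once a subset of codimension two is removed from the base. In Section \ref{sec-classes} we prove that the class $\alpha$ of Theorem \ref{thm-deformation} always arises in this way.

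It remains to change the base so that the local invariants are the same in every fibre. The idea of a base change that confines the local points at finitely many places is taken from \cite{CTP}. Our base is not proper, so we need control at all places, and this is obtained in Section \ref{sec-parameters}. The theorems are proved in Section \ref{sec-families}.

Throughout, $k$ is a global field and $\Br=H^2_{\text{\'et}}(-,\mathbb{G}_m)$. For each place $v$ we extend $|\cdot|_v$ to $\overline{k_v}$ and use the maximum norm on vectors.

\section{Azumaya algebras on families of double covers}\label{sec-covers}

In this section we construct the families on which all later arguments take place. A Brauer class of a discretely valued field is \emph{unramified} if it comes from the Brauer group of the valuation ring. We use the following standard facts, which hold in every characteristic. See \cite{CTS}, and \cite{Ce} for purity.
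\begin{itemize}
\item[(B1)] The Brauer group of a smooth integral variety is the subgroup of the Brauer group of its function field formed by the classes unramified at all points of codimension one. Also $\Br(\bP^1_L)=\Br(L)$ for every field $L$.
\item[(B2)] A class is unramified if and only if it is so over the completion. A complete discrete valuation ring has the same Brauer group as its residue field.
\item[(B3)] Let $L'/L$ be a separable quadratic extension with character $\chi$. The image of $\Br(L)\to\Br(L')$ is the subgroup of Galois invariants. The kernel consists of the quaternion classes $(\chi,a)$, $a\in L^\times$, and $(\chi,a)=0$ if and only if $a$ is a norm.
\item[(B4)] If $L'/L$ is finite and purely inseparable, then $\Br(L)\to\Br(L')$ is surjective.
\end{itemize}

Let $D=\Spec M\subset\bP^1_k$ be a divisor which is \'etale over $k$, of degree $d$ with $1\le d\le2g+3$. Let $\widetilde D=\Spec\widetilde M\to D$ be a finite \'etale cover of degree two. Fix a trivialization of $\cO(1)|_D$, so that a binary form restricts to an element of $M$. Regard $\widetilde M$ as an affine space over $k$, and put
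\[
V:=\bigl\{(h,f,\xi)\in W\times\widetilde M:\ h|_D=\Tr_{\widetilde M/M}\xi,\quad f|_D=\Nm_{\widetilde M/M}\xi\bigr\}.
\]
Let $\rho:V\to W$ be the projection. Let $Z\subset W$ be the locus of geometric points $(h,f)$ satisfying at least one of the following.
\begin{itemize}
\item[(Z1)] $y^2-hy+f=(y-p)(y-q)$ for some forms $p,q$ of degree $g+1$.
\item[(Z2)] $\Delta=0$.
\item[(Z3)] $C_{h,f}$ is singular at a point above $D$.
\end{itemize}
No smooth curve belongs to $Z$. Put $U:=V\setminus\rho^{-1}(Z)$, and let $\cX\to U$ be the flat projective family whose fibre at $(h,f,\xi)$ is $C_{h,f}$.

\begin{lemma}\label{lem-geometry}
The variety $V$ is isomorphic to $\bA^m_k$, the map $\rho$ is finite and surjective, and $V\setminus U$ is closed of codimension at least two. The fibres of $\cX\to U$ are geometrically integral, and $\cX$ is smooth and geometrically integral over $k$.
\end{lemma}

\begin{proof}
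The trace is surjective, so the pairs $(h,\xi)$ satisfying the first equation of $V$ form a vector space of dimension $g+2+d$. Since $d\le2g+3$, the linear map $f\mapsto f|_D$ is surjective, with kernel of dimension $2g+3-d$. A splitting of this map identifies $V$ with $\bA^{3g+5}_k$.

Over a field splitting $\widetilde D$, choose a point of $\widetilde D$ above each point $\eta$ of $D$, and let $y_\eta$ be the corresponding coordinate of $\xi$. Then $V$ is the variety of tuples $(h,f,(y_\eta))$ with
\begin{equation}\label{eq-marked}
y_\eta^2-h(\eta)y_\eta+f(\eta)=0\qquad\text{for all }\eta.
\end{equation}
Hence $\rho$ is finite and surjective. Note that $(2y_\eta-h(\eta))^2=\Delta(\eta)$.

The map $(p,q)\mapsto(p+q,pq)$ is weighted homogeneous and vanishes only at the origin, so it is finite. Thus (Z1) defines a closed set of dimension $2g+4\le m-2$. The closed set (Z2) has dimension $2g+3$ in characteristic $2$ and $g+2$ otherwise. The set (Z3) is closed by properness. In an affine coordinate, singularity at a given point $(\eta,y_0)$ amounts to the three independent conditions
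\[
h(\eta)=2y_0,\qquad f(\eta)=y_0^2,\qquad f'(\eta)=y_0h'(\eta).
\]
Letting $y_0$ vary shows that (Z3) has codimension at least two. As $\rho$ is finite, $V\setminus U$ has codimension at least two.

A root of $y^2-hy+f$ that is a rational section of $\cO(g+1)$ is integral over $\bP^1$, hence a form of degree $g+1$. So the fibres outside (Z1) are geometrically integral, and by flatness so is $\cX$.

Finally, $\cX$ is the hypersurface $y^2-hy+f=0$ in a smooth variety, and it is smooth wherever its fibre is. Let $(x_0,y_0)$ be a singular point of a fibre over $\bar k$. Then $x_0\notin D$. Since $\Delta\ne0$, the set $D_0$ of zeros of $\Delta$ in $D(\bar k)$ has at most $2g+2$ elements. Choose a form $\dot f$ of degree $2g+2$ vanishing on $D_0$ but not at $x_0$, and take $\dot h=0$. The linearization of \eqref{eq-marked} is
\[
(2y_\eta-h(\eta))\dot y_\eta+\dot f(\eta)=0,
\]
and it can be solved for every $\dot y_\eta$. This gives a tangent vector to $V$ along which the equation of $\cX$ has derivative $\dot f(x_0)\ne0$.
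\end{proof}

Let $F=k(\bP^1)$, and let $F_p$ be its completion at a closed point $p$. For $\tilde p\in\widetilde D$ above $p\in D$, let $F_{\tilde p}$ be the unramified extension of $F_p$ with residue field $k(\tilde p)$. We call $\beta\in\Br(F)$ \emph{adapted} to $\widetilde D\to D$ if the following hold.
\begin{itemize}
\item[(A1)] $\beta$ is unramified at every closed point outside $D$.
\item[(A2)] $\beta$ becomes unramified over $F_{\tilde p}$ for every $\tilde p\in\widetilde D$.
\end{itemize}

\begin{lemma}\label{lem-azumaya}
Let $\beta$ be adapted to $\widetilde D\to D$. Its pull-back by $\cX\to\bP^1$ is an element $\cA$ of $\Br(\cX)$. There is a finite Galois extension $K/k$ such that $\cA_K=0$ and $\cX_K\to U_K$ has a section.
\end{lemma}

\begin{proof}
By (B1) and (A1), we need only consider a codimension one point $\zeta$ of $\cX$ above some $p\in D$. Since $\cX\to\bP^1\times U$ is finite, $\zeta$ lies above the generic point $\Spec L$ of $p\times U$. The tautological element $\xi$ of $\widetilde M\otimes_ML$ has characteristic polynomial $Y^2-h(p)Y+f(p)$. Its discriminant is nonzero because $\rho$ is dominant. Therefore
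\[
\widetilde M\otimes_ML\cong L[Y]/(Y^2-h(p)Y+f(p)).
\]
The spectrum of the right side is the fibre of $\cX$ over $\Spec L$. So the residue field of $\zeta$ contains $k(\tilde p)$, as an extension of $k(p)$, for some $\tilde p$. By Hensel's lemma the completion of $k(\cX)$ at $\zeta$ contains $F_{\tilde p}$. By (A2) and (B2), the class is unramified at $\zeta$.

Let $K/k$ be a finite Galois extension splitting $\widetilde D$. The points $(\eta,y_\eta)$ of \eqref{eq-marked} are sections over $K$. The completion of $K(\bP^1)$ at any point above $D$ contains some $F_{\tilde p}$. Hence $\beta_K\in\Br(\bP^1_K)=\Br(K)$, and enlarging $K$ kills this class.
\end{proof}

\begin{lemma}\label{lem-good}
There are a finite set $S_0$ of places, containing all archimedean places and at least one other, and an open subscheme $\cU\subset\bA^m_{\cO_{S_0}}$ with generic fibre $U$, such that the following hold for $v\notin S_0$. The set $\cU(\cO_v)$ is nonempty. For every finite extension $E/k_v$ and every $u\in\cU(\cO_E)$, the set $\cX_u(E)$ is nonempty and $\cA$ vanishes on it.
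\end{lemma}

\begin{proof}
For $S_0$ large enough, $\cX\to U$ extends to a flat projective family over some $\cU$ with geometrically integral fibres of arithmetic genus $g$. We may assume that $\cA$ extends to its total space and that a chosen point of $U(k)$ extends to $\cU(\cO_{S_0})$. We may also assume that all residue fields outside $S_0$ have at least $4g^2$ elements.

Consider a geometrically integral projective curve of arithmetic genus $g$ over $\mathbb F_q$, whose normalization has genus $g'$. At most $2(g-g')$ points of the normalization lie above singular points. By the Weil bound, the curve has at least $q+1-2g\sqrt q$ smooth rational points, and this is positive for $q\ge4g^2$. Hensel's lemma now gives $\cX_u(E)\ne\emptyset$. Every point of $\cX_u(E)$ extends to an $\cO_E$-point of the model, and $\Br(\cO_E)=0$.
\end{proof}

\section{Brauer classes of order two on hyperelliptic curves}\label{sec-classes}

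In this section we show that Section \ref{sec-covers} applies to every pair $(C,\alpha)$ as in Theorem \ref{thm-deformation}. Let $C=C_{h,f}$ be a hyperelliptic curve over $k$, with projection $\pi:C\to\bP^1$ and involution $\iota$.

\begin{lemma}\label{lem-invariant}
Suppose that $C(\bA_k)\ne\emptyset$, that $\alpha\in\Br(C)[2]$, and that $C(\bA_k)^\alpha=\emptyset$. Then $\alpha$ takes a single value $c_v\in\Br(k_v)[2]$ on each $C(k_v)$, we have $\sum_v\inv_vc_v=1/2$, and $\iota^*\alpha=\alpha$.
\end{lemma}

\begin{proof}
The sum of the invariants of $\alpha$ is $1/2$ at every adelic point. Varying one component proves the first two assertions. The class $\alpha+\iota^*\alpha$ is the pull-back of the corestriction of $\alpha$ along the finite flat map $\pi$. This corestriction lies in $\Br(\bP^1_k)=\Br(k)$. Evaluation at a point of $C(k_v)$ shows that its image in $\Br(k_v)$ is $2c_v=0$. So it vanishes, and $\iota^*\alpha=-\alpha=\alpha$.
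\end{proof}

In characteristic different from $2$, Creutz and Viray \cite{CV} describe $2$-torsion classes on $C$ by algebras over $k(x)$ with residues at the branch points. We need a presentation whose ramification avoids the branch points and has small degree, so that the branch points are free to move.

\begin{theorem}\label{thm-presentation}
Let $\alpha\in\Br(C)$ satisfy $\iota^*\alpha=\alpha$. There are a divisor $D\subset\bP^1_k$ of degree $2g+3$, \'etale over $k$ and disjoint from the zeros of $\Delta$, and a class $\beta\in\Br(F)$ adapted to $\pi^{-1}(D)\to D$, such that $\pi^*\beta=\alpha$.
\end{theorem}

\begin{proof}
Choose the coordinate so that $\Delta$ does not vanish at $\infty$, and set $z=1$. Then $\Delta\in k[x]$ has degree $2g+2$. Let $\chi$ be the character of $k(C)/F$. By (B3), $\alpha=\pi^*\beta_0$ for some $\beta_0\in\Br(F)$. We may alter $\beta_0$ by any class $(\chi,a)$.

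$\star$ \textit{Step 1. The local form of $\beta_0$.}

If a closed point $p$ splits in $C$, then $\beta_0$ is unramified at $p$ by (B2). Suppose that there is only one point $P$ above $p$. We claim that $\alpha(P)\in\Br(k(P))$ comes from $\Br(k(p))$. If $\Delta(p)\ne0$, the extension $k(P)/k(p)$ is separable quadratic and $\alpha(P)$ is invariant, so (B3) applies. If $\Delta(p)=0$, the extension is trivial or purely inseparable, so (B4) applies. By (B2), there is an unramified $\gamma_p\in\Br(F_p)$ which agrees with $\alpha$ over the completion of $k(C)$ at $P$. Then (B3) gives
\begin{equation}\label{eq-local}
\beta_0=\gamma_p+(\chi,a_p)\quad\text{in }\Br(F_p),\qquad a_p\in F_p^\times.
\end{equation}

$\star$ \textit{Step 2. Removing the ramification at the branch points.}

The norms from a separable extension form an open subgroup of $F_p^\times$. By weak approximation there is $a\in F^\times$ with $(\chi,a)=(\chi,a_p)$ for all $p\mid\Delta$. The class $\beta_1:=\beta_0-(\chi,a)$ is unramified at these points.

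Let $q\in k[x]$ be the product of the monic irreducible polynomials at which $\beta_1$ ramifies. It is prime to $\Delta$. At a point $p\nmid\Delta$, a class $(\chi,b)$ is unramified whenever $b$ has even valuation. By \eqref{eq-local}, the element $a_p/a$ must therefore have odd valuation for each $p\mid q$. It follows that
\begin{equation}\label{eq-q}
\beta_1+(\chi,q)\ \text{ is unramified at every finite point not dividing }\Delta.
\end{equation}

$\star$ \textit{Step 3. Replacing $q$ by a separable polynomial of degree $2g+2$.}

In characteristic $2$ we first adjust $q$. Fix a root $\theta$ of $h$. Smoothness of $C$ implies that $h'(\theta)$ and $f'(\theta)$ are not both zero. So for all but finitely many $c\in k$, the polynomial
\[
\Nm(c-y)=c^2-ch+f
\]
is prime to $\Delta=h^2$ and has nonzero derivative at $\theta$. If $q'(\theta)=0$, multiply $q$ by such a norm. This does not change $(\chi,q)$, and now $q'(\theta)\ne0$.

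In any characteristic, let $r$ be the remainder of $q$ modulo $\Delta$. It is prime to $\Delta$, and we claim that $r'\Delta-r\Delta'\ne0$. In characteristic different from $2$ this follows by evaluating at a root of the separable polynomial $\Delta$. In characteristic $2$ the expression equals $r'h^2$, and $r'(\theta)=q'(\theta)\ne0$.

A multiple root of $r+s\Delta$ is a root of $r'\Delta-r\Delta'$, and each such root occurs for at most one $s$. Hence there is $s\in k^\times$ for which $\lambda:=r+s\Delta$ is separable. It has degree $2g+2$, and $\lambda\equiv q\pmod\Delta$. Define
\[
\beta:=\beta_1+(\chi,\lambda/q),\qquad D:=\{\lambda=0\}\cup\{\infty\}.
\]

$\star$ \textit{Step 4. The class $\beta$ is adapted.}

By \eqref{eq-q}, $\beta$ is unramified at the finite points not dividing $\lambda\Delta$. Let $p\mid\Delta$, and write $\lambda/q=1+\Delta b$ with $b\in\cO_{\bP^1,p}$. The class $(\chi,\lambda/q)$ is that of the conic $\Nm(\zeta)=(1+\Delta b)T^2$, where $\zeta$ ranges over the two-dimensional $F$-vector space $k(C)$. Make the invertible substitution $\zeta=T+(2y-h)(X+Yy)$. Then
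\[
\Nm(\zeta)=T^2+\Delta YT-\Delta(X^2+hXY+fY^2),
\]
and the conic becomes
\[
X^2+hXY+fY^2-YT+bT^2=0.
\]
The half-discriminant of this form is $-(1+\Delta b)$, a unit at $p$. So the conic extends to a Severi--Brauer scheme over $\cO_{\bP^1,p}$, and $(\chi,\lambda/q)$ is unramified at $p$. So is $\beta_1$, which proves (A1).

For $\tilde p\in\pi^{-1}(D)$, the field $F_{\tilde p}$ is the completion of $k(C)$ at $\tilde p$. Thus (A2) follows from $\pi^*\beta=\alpha\in\Br(C)$.
\end{proof}

\section{Parameterizations with controlled local points}\label{sec-parameters}

In this section $U$ can be any open subset of $\bA^m_k$ whose complement has codimension at least two. We fix a finite nonempty set of places $S_0$ containing the archimedean ones, and an open subscheme $\cU\subset\bA^m_{\cO_{S_0}}$ with generic fibre $U$. We assume that $\cU(\cO_v)\ne\emptyset$ for $v\notin S_0$.

Let $Y$ be the closure of $\bA^m\setminus U$ in $\bP^m$. Since $\dim Y\le m-2$, a general line through a given point of $U$ misses $Y$.

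The first two lemmas are known, and we include their short proofs. The first uses the construction of Gromov \cite{G} and Winkelmann \cite{Wi}. The second is strong approximation for $U$, due over number fields to Cao and Xu and to Wei; see \cite[Lemma 1.8]{HW}.

\begin{lemma}\label{lem-spray}
For every $u_0\in U(k)$ there is a morphism $\Psi:\bA^m_k\to U$ which is \'etale at $0$ and satisfies $\Psi(0)=u_0$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_m$ of $k^m$ such that the projective line through $u_0$ in each direction $e_i$ misses $Y$. The cone over $Y$ with vertex the point $[e_i]$ at infinity is closed and does not contain $u_0$. Choose a polynomial $p_i$ over $k$ vanishing on the affine part of this cone, with $p_i(u_0)=1$. Put
\[
\sigma_{i,s}(u):=u+s\,p_i(u)e_i.
\]
If $u\in U$, then $\sigma_{i,s}(u)\in U$ for all $s$. Indeed, either $p_i(u)=0$, or the whole line through $u$ in the direction $e_i$ misses $Y$. Now take $\Psi(s_1,\dots,s_m):=\sigma_{m,s_m}\circ\dots\circ\sigma_{1,s_1}(u_0)$. Its partial derivatives at $0$ are $e_1,\dots,e_m$.
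\end{proof}

\begin{lemma}\label{lem-strong}
Let $S_1\supset S_0$ be finite, let $\Omega_v\subset U(k_v)$ be a nonempty open set for each $v\in S_1$, and let $v_0\notin S_1$. There is a point of $U(k)$ which lies in $\Omega_v$ for $v\in S_1$ and in $\cU(\cO_v)$ for $v\notin S_1\cup\{v_0\}$.
\end{lemma}

\begin{proof}
Put $\Omega_v:=\cU(\cO_v)$ for $v\notin S_1$. By weak approximation, choose $P\in U(k)$ lying in $\Omega_v$ for $v\in S_1$. Then choose $Q\ne P$ in $U(k)$ lying in $\Omega_v$ at the finitely many places where $P$ does not, and such that the line $PQ$ misses $Y$. We obtain a morphism $\bA^1_k\to U$ for which the inverse image of every $\Omega_v$ is open and nonempty. By spreading out, this inverse image contains $\cO_v$ for almost all $v$. Apply strong approximation on $\bA^1_k$ away from $v_0$.
\end{proof}

The next lemma is the main result of the section. Put $o:=(1:0:\dots:0)\in\bP^m(k)$.

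\begin{lemma}\label{lem-parameter}
Let $S\supset S_0$ be finite, let $u_0\in\cU(\cO_S)$, let $K\ne k$ be a finite Galois extension of $k$, and let $\epsilon>0$. There is a dominant rational map $\phi:\bP^m_k\dashrightarrow U$, defined at $o$ with $\phi(o)=u_0$, which has the following property. Let $v$ be a place, and let $E/k_v$ be a finite extension admitting no $k$-embedding of $K$. Then $\phi$ is defined at every $t\in\bP^m(E)$, and
\begin{equation}\label{eq-control}
|\phi(t)-u_0|_v<\epsilon\ \text{ if }v\in S,\qquad \phi(t)\in\cU(\cO_E)\ \text{ if }v\notin S.
\end{equation}
\end{lemma}

\begin{proof}
$\star$ \textit{Step 1. Reduction to a product of discs.}

Take $\Psi$ from Lemma \ref{lem-spray}. It extends to a morphism $\bA^m_{\cO_{S'}}\to\cU$ for some finite $S'\supset S$. Put $r_v=1$ for $v\notin S'$. For $v\in S'$, choose $r_v>0$ such that $|\Psi(s)-u_0|_v<\min(\epsilon,1)$ for all $s\in\overline{k_v}^{\,m}$ with $|s|_v\le r_v$.

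For every $v$ and every $s\in E^m$ with $|s|_v\le r_v$, the point $\Psi(s)$ then satisfies the condition imposed on $\phi(t)$ in \eqref{eq-control}. For $v\in S'\setminus S$, this is because $\Psi(s)$ is integral and has the same reduction as $u_0$.

$\star$ \textit{Step 2. A bounded rational function.}

Let $\mu$ be the minimal polynomial of a primitive element of $K/k$, of degree $\nu\ge2$. It has no root in any field $E$ as in the statement. We claim that there are constants $B_v>0$, equal to $1$ for almost all $v$ and independent of $E$, such that
\[
|\tau/\mu(\tau)|_v\le B_v\qquad\text{for all }\tau\in E.
\]
If $v$ is archimedean, the only possibility is $E=\mathbb R$, and the claim is clear. Otherwise let $\theta_1,\dots,\theta_\nu\in\overline{k_v}$ be the roots of $\mu$, and put $\delta_v=\min_{i\ne j}|\theta_i-\theta_j|_v$. Krasner's lemma gives $|\tau-\theta_i|_v\ge\delta_v$ for all $i$. Since $|\tau|_v\le\max(|\tau-\theta_1|_v,|\theta_1|_v)$, we can take
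\[
B_v=\max(1,|\theta_1|_v/\delta_v)\,\delta_v^{1-\nu}.
\]

Let $v_0$ be a place that splits completely in $K$. No field $E$ as in the statement lies over $v_0$. By strong approximation there is $c\in k^\times$ with $|c|_v\le r_v/B_v$ for all $v\ne v_0$.

$\star$ \textit{Step 3. Definition of $\phi$.}

Write $\mu(X,X')$ for the homogenization of $\mu$, so that $\mu(1,0)=1$. Define forms in $T_0,\dots,T_m$ by
\[
\Phi_0=T_0,\qquad\Phi_j=\mu\bigl(\Phi_{j-1},T_j^{\deg\Phi_{j-1}}\bigr)\quad(1\le j\le m).
\]
By induction, $\Phi:=\Phi_m$ has no nontrivial zero over a field in which $\mu$ has no root, and $\Phi(1,0,\dots,0)=1$. Put $\tau_i:=T_iT_0^{\deg\Phi-1}/\Phi$ and
\[
\phi:=\Psi\left(\frac{c\,\tau_1}{\mu(\tau_1)},\dots,\frac{c\,\tau_m}{\mu(\tau_m)}\right).
\]
This map is defined on $\bP^m(E)$, and Steps 1 and 2 give \eqref{eq-control}. It sends $o$ to $u_0$. Its differential at $o$ is $c/\mu(0)$ times that of $\Psi$ at $0$, so it is dominant.
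\end{proof}

\section{Families of maximal variation violating the Hasse principle}\label{sec-families}

In this section we prove the results stated in the introduction. Given a class $\beta$ adapted to $\widetilde D\to D$, we keep the notation $U,\cX,\cA,K,S_0,\cU$ of Section \ref{sec-covers}. We first show that the local behaviour of a fibre is stable under small perturbations. Property (O) requires a radius which is uniform in the local field.

\begin{lemma}\label{lem-stable}
Let $v$ be a place, let $c\in\Br(k_v)$, and let $u_v\in U(k_v)$. Suppose that $X:=\cX_{u_v}$ is smooth and has a $k_v$-point. For a finite extension $E/k_v$ and $\epsilon>0$, consider the following statement.
\begin{itemize}
\item[(L)] Every $u\in E^m$ with $|u-u_v|_v<\epsilon$ lies in $U(E)$, the curve $\cX_u$ is smooth and has an $E$-point, and $\cA$ takes the single value $c_E$ on $\cX_u(E)$.
\end{itemize}
\begin{itemize}
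\item[(i)] If $\cA$ takes the single value $c$ on $X(k_v)$, then (L) holds for $E=k_v$ and some $\epsilon$.
\item[(ii)] If $\cA|_X=c$ in $\Br(X)$, then there is one $\epsilon$ such that (L) holds for all $E$, and moreover $\cA|_{\cX_u}=c_E$ for all $u$ in (L).
\end{itemize}
\end{lemma}

\begin{proof}
We work over $k_v$, and shrink $U$ to the open set over which $\cX$ is smooth.

(i) The implicit function theorem gives points on nearby fibres. Evaluation of $\cA$ on $\cX(k_v)$ is locally constant \cite[Proposition 8.2.9]{P2}, so the set where it differs from $c$ is closed. The map $\cX(k_v)\to U(k_v)$ is proper. The image of that set is therefore closed, and it does not contain $u_v$.

(ii) We first find an \'etale neighbourhood of $u_v$ over which $\cA-c$ vanishes and $\cX$ has a section. Since $\cX$ is smooth and quasi-projective, Gabber's theorem \cite[Theorem 4.2.1]{CTS} represents $\cA-c$ by a Severi--Brauer scheme $\mathcal P\to\cX$, which we take of positive relative dimension. Its restriction to $X$ is the bundle of lines in a vector bundle $\mathcal E$ of rank at least two.

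After twisting, we may assume that $\mathcal E$ is globally generated and that $H^1(X,\mathcal E)=0$. A general global section of $\mathcal E$ vanishes nowhere, and so defines a section $\sigma$ of $\mathcal P$ over $X$. The normal bundle of $\sigma$ in $\mathcal P|_X$ is $\mathcal E/\cO_X$, and its $H^1$ vanishes.

Let $\Sigma\to U$ be the scheme of sections of $\mathcal P$ over the fibres of $\cX$. It is open in the relative Hilbert scheme of $\mathcal P/U$, and the vanishing of $H^1$ makes it smooth over $U$ at $\sigma$ \cite[Section I.2]{Ko}. For $P\in X(k_v)$, the scheme $\Sigma\times_U\cX$ is thus smooth over $U$ at the rational point $(\sigma,P)$. Slicing it gives an \'etale map $U'\to U$ and a point $u'\in U'(k_v)$ above $u_v$. By construction, $\cX_{U'}\to U'$ has a section and $\cA-c$ vanishes on $\cX_{U'}$.

By the implicit function theorem, $U'\to U$ has a local inverse sending $u_v$ to $u'$. It is given by power series in $u-u_v$ with coefficients in $k_v$ and positive radius of convergence. On a ball of some fixed radius $\epsilon$, these series lift $E$-points to $E$-points for every finite extension $E/k_v$. This proves (ii).
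\end{proof}

\begin{theorem}\label{thm-criterion}
Let $S\supset S_0$ be finite, and let $u_0\in\cU(\cO_S)$ be such that $C:=\cX_{u_0}$ is smooth. Suppose that there are classes $c_v\in\Br(k_v)[2]$, $v\in S$, satisfying the following.
\begin{itemize}
\item[(C1)] For each $v\in S$, the set $C(k_v)$ is nonempty and $\cA$ takes the single value $c_v$ on it.
\item[(C2)] $\sum_{v\in S}\inv_vc_v=1/2$.
\end{itemize}
Then $C$ is a member of an algebraic family over $\bP^{2g-1}_k$ of maximal variation whose members at all $k$-points satisfy HP1. The family can be chosen to satisfy (O) if in addition
\begin{itemize}
\item[(C3)] $\cA$ restricts to $c_v$ in $\Br(C_{k_v})$ for each $v\in S$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $c_v=0$ for $v\notin S$. By weak approximation there is a separable quadratic extension of $k$ in which no non-complex place of $S$ splits. Enlarge $K$ so that it contains this extension. Then
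\begin{equation}\label{eq-even}
[E:k_v]\text{ is even whenever $v\in S$ is not complex and $K$ embeds in }E.
\end{equation}
Choose $\epsilon$ as in Lemma \ref{lem-stable} for all $v\in S$, with $u_v=u_0$, using part (ii) if (C3) holds. Let $\phi$ be given by Lemma \ref{lem-parameter}, and put $\cC_t:=\cX_{\phi(t)}$. Let $k'=k$, or, if (C3) holds, let $k'/k$ be any extension of odd degree. Let $t\in\bP^m(k')$.

$\star$ \textit{Step 1. The curve $\cC_t$ is defined and smooth.}

Take a non-archimedean $v\in S$. Since $\sum_{w\mid v}[k'_w:k_v]=[k':k]$, some $k'_w$ has odd degree over $k_v$. By \eqref{eq-even}, $K$ does not embed in it. So $\phi$ is defined at $t$, and $\cC_t$ is smooth by \eqref{eq-control} and (L).

$\star$ \textit{Step 2. The curve $\cC_t$ satisfies HP1 over $k'$.}

Let $w$ be any place of $k'$, let $v$ be the place below it, and put $E=k'_w$. We claim that $\cC_t(E)\ne\emptyset$ and that $\cA$ takes the single value $(c_v)_E$ on this set.

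Suppose that $K$ embeds in $E$. By Lemma \ref{lem-azumaya}, there is an $E$-point and $\cA$ vanishes over $E$. We also have $(c_v)_E=0$, because either $c_v=0$ or \eqref{eq-even} applies. Suppose that $K$ does not embed in $E$. Then \eqref{eq-control} holds, and the claim follows from (L) if $v\in S$ and from Lemma \ref{lem-good} if $v\notin S$.

Consequently $\cC_t$ has adelic points, and at each of them the invariants of $\cA$ add up to
\[
\sum_v\sum_{w\mid v}[k'_w:k_v]\inv_vc_v=[k':k]\cdot\tfrac12=\tfrac12\in\bQ/\mathbb Z.
\]

$\star$ \textit{Step 3. Under (C3), the curve $\cC_t$ satisfies HP2 over $k'$.}

Otherwise $\cC_t$ has a point over an extension $k''/k'$ of odd degree. This contradicts Step 2 applied to $k''$.

$\star$ \textit{Step 4. Reduction to $2g-1$ parameters.}

Let $\Omega\subset\bP^m$ be the open set where $\cC_t$ is defined and smooth. It contains $o$, and $\cC_o=C$. The moduli map $\psi:\Omega\to\cH_g$ is dominant, because $\phi$ and $\rho$ are. Choose $p\in\Omega(k)$ such that $\psi(p)\ne\psi(o)$ and the fibre $R$ of $\psi$ through $p$ has dimension $m-(2g-1)$.

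The line $\ell$ through $o$ and $p$ meets $R$ in a finite set, since $o\notin R$. So no positive-dimensional subvariety of $R$ lies in $\ell$. Cutting successively by general $k$-hyperplanes containing $\ell$, we obtain a linear subspace $\Lambda\supset\ell$ of dimension $2g-1$ such that $\Lambda\cap R$ is finite. The restriction of $\psi$ to $\Lambda\cap\Omega$ has a nonempty finite fibre, and hence is dominant. The family over $\Lambda\cong\bP^{2g-1}_k$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-deformation}]
Write $C=C_{h,f}$. By Lemma \ref{lem-invariant} and Theorem \ref{thm-presentation}, we have $\alpha=\pi^*\beta$ with $\beta$ adapted to $\widetilde D=\pi^{-1}(D)\to D$. The point $u_0:=(h,f,y|_{\widetilde D})$ lies in $U(k)$, and its fibre is $C$. The classes $\cA|_C$ and $\alpha$ agree away from $\widetilde D$, so they are equal.

Choose a finite $S\supset S_0$ with $u_0\in\cU(\cO_S)$. The classes $c_v$ of Lemma \ref{lem-invariant} vanish outside $S$ by Lemma \ref{lem-good}. Hence (C1) and (C2) hold, and so does (C3) if $\alpha$ is locally constant. Apply Theorem \ref{thm-criterion}.
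\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
Let $k(\omega)/k$ be a separable quadratic extension with character $\chi$, where $\omega^2-\omega+a=0$ and $1-4a\ne0$. Take
\[
D=\{xz=0\},\qquad\widetilde D=D\times_kk(\omega),\qquad\beta=(\chi,x/z).
\]
The class $\beta$ is unramified outside $D$ and is killed by $k(\omega)$, so it is adapted. It suffices to find $S$ and $u_0$ satisfying (C1)--(C3).

$\star$ \textit{Step 1. Local fibres.}

Let $v$ be a place and let $b\in k_v^\times$. We find a point of $U(k_v)$ whose fibre is smooth, has a $k_v$-point, and carries the constant class $\cA=(\chi,b)$.

Choose a separable binary form $A$ of degree $g+1$ over $k_v$, prime to $xz$, with $A(b,1)=0$. For $e\in k_v^\times$, the triple
\[
h=A,\qquad f=aA^2-be^2xz^{2g+1},\qquad\xi=\omega A|_D
\]
lies in $V(k_v)$. Setting $z=1$, the corresponding curve is
\begin{equation}\label{eq-seed}
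\Nm(y-\omega A)=y^2-Ay+aA^2=be^2x.
\end{equation}
It is \'etale over $\bP^1$ at $z=0$. We check that it is smooth for all but finitely many $e$.

In characteristic different from $2$, a singular point gives a multiple root of $\Delta=(1-4a)A^2+4be^2x$. There we have
\[
(1-4a)A^2=-4be^2x,\qquad(1-4a)AA'=-2be^2,
\]
whence $A=2xA'$. As $A(0)\ne0$, this leaves finitely many values of $x$, and each determines $e^2$. In characteristic $2$, a singular point satisfies $A=0$, $A'y=be^2$ and $y^2=be^2x$. Hence $be^2=xA'(x)^2$ at a root of $A$.

Choose $e$ so that the curve is smooth. Then the triple lies in $U(k_v)$. The curve contains the point $(x,y)=(b,be)$. By \eqref{eq-seed}, the function $bx$ is a norm, so $\cA$ restricts to $(\chi,b)$.

$\star$ \textit{Step 2. A global fibre.}

Choose a non-archimedean place $v_1$ inert in $k(\omega)$, and put $S_1=S_0\cup\{v_1\}$. Let $b_{v_1}$ be a uniformizer at $v_1$, and let $b_v=1$ for the other places of $S_1$. The invariants of the classes $c_v:=(\chi,b_v)$ add up to $1/2$. By Step 1 and Lemma \ref{lem-stable}(ii), for each $v\in S_1$ there is a nonempty open set $\Omega_v\subset U(k_v)$ over which the fibres are smooth, have $k_v$-points, and carry the class $\cA=c_v$.

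Let $v_0\notin S_1$ split completely in $K$. Take the point $u_0$ given by Lemma \ref{lem-strong}, and put $S=S_1\cup\{v_0\}$ and $c_{v_0}=0$. Then $u_0\in\cU(\cO_S)$. By Lemma \ref{lem-azumaya}, its fibre has a $k_{v_0}$-point and $\cA$ vanishes over $k_{v_0}$. Thus (C1)--(C3) hold, and Theorem \ref{thm-criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-proportion}]
Write $J^1=\Pic^1_C$, and identify $J$ with its dual. The kernel of the Cassels--Tate pairing is the maximal divisible subgroup of $\Sha(J)$ \cite[Theorem I.6.13]{Mi}. The $2$-primary part of $\Sha(J)$ is the direct sum of a divisible group and a finite group. Since $[J^1]\notin2\Sha(J)$, there is therefore $b\in\Sha(J)[2]$ with $\langle[J^1],b\rangle=1/2$.

Lift the image of $b$ in $H^1(k,\Pic J^1_{\bar k})$ to an algebraic Brauer class on $J^1$. This class is locally constant. By Manin's description of the pairing \cite[Theorem 6.2.3]{Sk}, its local invariants add up to $1/2$. Let $\alpha_0$ be its pull-back to $C$, and let $c_v\in\Br(k_v)$ be its local values. As $2b=0$, we have $2\alpha_0\in\Br(k)$.

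Fix a non-archimedean place $v_1$. By class field theory there is $\gamma\in\Br(k)$ with invariant $\inv_vc_v$ at every $v\ne v_1$ and invariant $\inv_{v_1}c_{v_1}+1/2$ at $v_1$. Comparing invariants gives $2\gamma=2\alpha_0$. So $\alpha:=\alpha_0-\gamma$ lies in $\Br(C)[2]$, is locally constant, and satisfies $C(\bA_k)^\alpha=\emptyset$. Theorem \ref{thm-deformation}(ii) gives the first assertion.

The condition $[J^1]\notin2\Sha(J)$ says that $J^1$ has no everywhere locally solvable two-cover. For each $g\ge1$, this holds for a positive proportion of everywhere locally solvable hyperelliptic curves ordered by height, by \cite[Theorem 5]{BGW} over $\bQ$ and by \cite[Theorem 6]{BSW} over any number field.
\end{proof}

\begin{remark}
We do not know whether the hypothesis of Theorem \ref{thm-deformation}(i) can be weakened to $C(\bA_k)^{\Br}=\emptyset$. A class of higher order need not come from $\Br(k(x))$. For several classes of order two, the union of the divisors given by Theorem \ref{thm-presentation} will in general have degree greater than $2g+3$, and then $V$ need not be an affine space.
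\end{remark}

\end{document}
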